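# A short proof of Pansu's dimension theorem for large scale conformal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pansu proved that a large scale conformal map $G\to G'$ between nilpotent or hyperbolic groups forces an inequality $d_1(G)\le d_2(G')$ between their dimensions. We give a short elementary proof. For $p<d_1(G)$, every function of finite $p$-energy on $G$ is bounded. For $p>d_2(G')$, the map produces an unbounded one. As complements, we remove the isoperimetric hypothesis from Pansu's rigidity theorem, and we show that conformal dimension is monotone under coarse embeddings of hyperbolic groups.

## 1. Statements

Balls are closed and come with a centre and a radius. The ball $\lambda B$ has the same centre as $B$ and $\lambda$ times its radius. An *$\ell$-packing* is an indexed family of balls $B_j$ such that the $\ell B_j$ are pairwise disjoint.

Following [P], a map $f$ between metric spaces is *large scale conformal* if for every $R'>0$ there are $R>0$ and an assignment $B\mapsto B'$, from balls of radius $\ge R$ to balls of radius $\ge R'$, such that:

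* $f(B)\subset B'$;
* for every $\ell'\ge1$ there are $\ell\ge 1$ and $N'$ such that each $\ell$-packing is sent to a union of at most $N'$ $\ell'$-packings.

A *group* means a finitely generated group or a compactly generated Lie group, with any metric quasi-isometric to a word metric. A group $G$ is quasi-isometric to a connected graph $X$ of bounded degree, namely a Cayley graph or a net. For a function $u$ on the vertices and an oriented edge $e=xx'$, put $\nabla u(e)=u(x')-u(x)$. We say that $u$ has *finite $p$-energy* if $\nabla u\in\ell^p$. The dimensions are defined as follows.

* If $G$ is nilpotent, word balls of radius $r\ge1$ have Haar measure $\asymp r^Q$ for some $Q$ [Ba, Gu]. Put $d_1(G)=d_2(G)=Q$.
* If $G$ is hyperbolic, $d_1(G)$ is the infimum of the $p\ge1$ for which
$$\ell^pH^1(X)=\{u:\nabla u\in\ell^p\}/(\ell^p+\mathbb R)$$
is nonzero. The number $d_2(G)$ is the Ahlfors regular conformal dimension of $\partial G$. This is the infimum of the $Q$ for which $\partial G$ has an Ahlfors $Q$-regular metric quasisymmetric to a visual metric.

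Compact groups have dimension $0$. We assume throughout that $G$ is not compact.

**Theorem A** (Pansu [P, Theorem 1]). *Let each of $G$ and $G'$ be nilpotent or hyperbolic. If there is a large scale conformal map $G\to G'$, then $d_1(G)\le\max\{1,d_2(G')\}$.*

The statement in [P] omits the maximum, but nothing is lost here. Since $d_1(G)\ge1$, the inequality $d_1(G)\le d_2(G')$ can hold only when $d_2(G')\ge1$, and then the two statements coincide. The maximum is needed for tree-like targets: the inclusion $\mathbb Z\to F_2$ has $d_1(\mathbb Z)=1$ and $d_2(F_2)=0$. Pansu's proof also works with exponents $p>1$.

### Previous proofs

The only proof of Theorem A in full that I know is Pansu's, which develops an argument of Benjamini and Schramm on sphere packings [BS]. It occupies Sections 3–7 and part of Section 8 of [P]. It uses:

* quasi-symmetry structures and a Poincaré model of a hyperbolic space;
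* moduli of coarse curves and parabolicity of snowflaked warped products;
* a metric $L^{q,p}$-cohomology, and the vanishing of reduced cohomology for nilpotent groups;
* isoperimetric inequalities;
* Carrasco Piaggio's realization of Ahlfors regular metrics as visual metrics.

The Poincaré profiles of Hume, Mackay and Tessera [HMT1, HMT2, HM] give another proof in special cases. That method treats *regular* maps, meaning Lipschitz maps of graphs with fibres of bounded size, from nilpotent groups and from certain hyperbolic groups. Large scale conformal maps need not be Lipschitz.

### What is new

Pansu first proves that the map has a single limit along almost every curve. He then obtains a contradiction from a function with a pole at that limit. We observe that the first step is unnecessary. Below $d_1(G)$, functions of finite energy are *bounded*, so a pole at *any* accumulation point of the image is already a contradiction. The pole itself needs no computation: Mazur's lemma builds it from translates of one function.

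Sections 2–4 contain the whole proof and use none of the tools listed above. The outside inputs are the volume growth of nilpotent groups, textbook facts on hyperbolic spaces and quasisymmetric maps, and Mazur's lemma.

Sections 5 and 6 prove two complements, which are not needed for Theorem A. To my knowledge both are new.

**Theorem B.** *Let $f$ be a homeomorphism between length spaces. If $f$ and $f^{-1}$ are large scale conformal, then $f$ is a quasi-isometry.*

Pansu's second main result [P, Theorem 2] is the case of bounded geometry manifolds or polyhedra of isoperimetric dimension $>1$.

**Theorem C.** *Let $G$ and $G'$ be finitely generated hyperbolic groups. If there is a large scale conformal map or a regular map $G\to G'$, then $d_2(G)\le d_2(G')$. In particular, this holds if $G$ coarsely embeds in $G'$ or is a subgroup of $G'$.*

This strengthening was expected in [P, §1.6] and is Question 1.5 of [HM]. Known cases include $d_1(G)=d_2(G)$ [P] and the case where the conformal dimension of $\partial G$ is attained [HM].

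## 2. Tame maps

Let $X$ be an infinite connected graph of bounded degree. Let $Y$ be a metric space with base point $o$, and write $|y|=d(o,y)$.

Call a map $\phi$ from the vertices of $X$ to $Y$ *tame* if there are balls $B_e=B(c_e,r_e)$ with $r_e\ge1$, one for each edge $e$, such that:

* $B_e$ contains the images of both ends of $e$;
* for each $\lambda\ge1$ there is $N(\lambda)$ such that every point of $Y$ lies in $\lambda B_e$ for at most $N(\lambda)$ edges $e$.

A tame map is *proper*: bounded sets have finite preimages. Indeed, if $|\phi(x)|\le t$, then $o\in(1+t)B_e$ for every edge $e$ at $x$. Regular maps between graphs of bounded degree are tame, with constant $r_e$.

**Lemma 1.** *Let $f:G\to G'$ be large scale conformal, and let $i:X\to G$ and $j:G'\to Y$ be quasi-isometries. Then $\phi=j\circ f\circ i$ is tame.*

*Proof.* Let $L\ge1$ bound all the quasi-isometry constants. Take $R'=1$ in the definition, and enlarge $R$ so that $R\ge2L$. Let $A_e$ be the ball of radius $R$ about the $i$-image of one end of $e$. It contains the image of the other end. Write $A_e'=B(a_e,s_e)$, and put
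$$B_e=B(j(a_e),2Ls_e)\supset j(A_e').$$

Fix $\lambda\ge1$ and $y\in Y$, and choose $a\in G'$ with $d(j(a),y)\le L$. If $y\in\lambda B_e$, then $a\in\ell'A_e'$, where $\ell'=4\lambda L^2$. Let $\ell$ and $N'$ correspond to $\ell'$.

Each ball $\ell A_e$ meets boundedly many others. Greedy colouring therefore splits the family $(A_e)$ into finitely many $\ell$-packings, independently of $y$. Each of them contains at most $N'$ indices $e$ with $a\in\ell'A_e'$. ∎

Only balls of one radius in $G$ were used. So our proof of Theorem A also covers the *uniformly conformal* maps of [P], which include coarse embeddings.

## 3. Below $d_1$, functions of finite energy are bounded

**Proposition 2.** *If $1\le p<d_1(G)$, then every function $u$ of finite $p$-energy on $X$ is bounded.*

*Proof.* If $G$ is hyperbolic, then $u\in\ell^p+\mathbb R$ by the definition of $d_1$, so $u$ is bounded.

Let $G$ be nilpotent, of growth exponent $Q>p$. We use the standard averaging argument, as in [CS]. Give $G$ a word metric and its Haar measure, which is bi-invariant. Let $q:G\to X$ be a measurable quasi-isometry: the identity for a Cayley graph, a nearest point map for a net. Since $\nabla u$ is bounded, it suffices to bound $U=u\circ q$.

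If $s$ has word length $|s|\le1$, then $|U(gs)-U(g)|$ is at most the sum of $|\nabla u|$ over the edges within bounded distance of $q(g)$. The fibres of $q$ have bounded measure. So $U(\cdot\,s)-U$ is bounded in $L^p$ and in $L^\infty$, uniformly in $s$. The triangle inequality and right invariance give
$$\|U(\cdot\,h)-U\|_p\lesssim|h|\qquad(h\in G).$$

Let $U_r(g)$ be the mean of $U$ over $B(g,r)$. Suppose that $r\ge1$ and $d(g,g')\le r$. Then $B(g',2r)\subset B(x,4r)$ for every $x\in B(g,r)$. Applying Hölder's inequality to the inner integral, we get
$$|U_r(g)-U_{2r}(g')|\lesssim r^{-Q}\int_{|h|\le4r}\Big(r^{-Q}\int_{B(g,r)}|U(x)-U(xh)|\,dx\Big)dh\lesssim r^{1-Q/p}.\tag{1}$$

The right side is summable over $r=1,2,4,\dots$, and $U-U_1$ is bounded. Taking $g'=g$ shows that $|U(g)-U_{2^n}(g)|\le C$ for all $g$ and $n$. Now take any $g,g'$ and apply (1) with $r=2^n\ge d(g,g')$. This bounds $|U(g)-U(g')|$ independently of $g$ and $g'$. ∎

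## 4. Above $d_2$, a tame map produces an unbounded function

If $G'$ is nilpotent, let $Y$ be $G'$ with a word metric. If $G'$ is hyperbolic, let $Y$ be a proper geodesic space on which $G'$ acts properly and cocompactly by isometries. One can take a Cayley graph or a left-invariant Riemannian metric; for disconnected Lie groups see [CCMT, Proposition 2.1].

**Proposition 3.** *Let $\phi:X\to Y$ be tame, and let $p>\max\{1,d_2(G')\}$. Let $x_k$ be vertices with $|\phi(x_k)|\to\infty$. If $G'$ is hyperbolic, assume also that $\phi(x_k)$ converges to a point $\xi\in\partial Y$. Then some function $u$ of finite $p$-energy on $X$ satisfies $u(x_k)\to\infty$.*

**Proof of Theorem A.** Suppose that $\max\{1,d_2(G')\}<p<d_1(G)$. Lemma 1 gives a tame map $\phi:X\to Y$. A sequence as in Proposition 3 exists, because $\phi$ is proper and, in the hyperbolic case, $Y\cup\partial Y$ is compact. The resulting function contradicts Proposition 2. ∎

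It remains to prove Proposition 3. As in [BS], we build $u$ by summing cutoff functions.

**Lemma 4.** *Let $1<p<\infty$. Suppose that functions $u_n:X\to[0,\infty)$ satisfy:*

* *(a) $\sup_n\|\nabla u_n\|_p<\infty$;*
* *(b) $u_n\to0$ pointwise;*
* *(c) $\liminf_k u_n(x_k)\ge1$ for each $n$.*

*Then some function $u$ of finite $p$-energy satisfies $u(x_k)\to\infty$.*

*Proof.* By (a) and (b), $\nabla u_n\to0$ weakly in $\ell^p$. Mazur's lemma says that the weak limit of a sequence is a norm limit of convex combinations of any tail. So for each $j\ge1$ there is a finite convex combination $v_j$ of the $u_n$ with
$$v_j(x_1)+\|\nabla v_j\|_p\le2^{-j}.$$
Since $X$ is connected, $u=\sum_jv_j$ converges at every vertex, and $\|\nabla u\|_p\le1$. Each $v_j$ is nonnegative and satisfies (c), so $u(x_k)\to\infty$. ∎

We now construct the $u_n$.

### 4.1. Nilpotent targets

Put $u_n(x)=\min\{1,|\phi(x)|/n\}$. Properties (b) and (c) are clear.

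For (a), consider the edges $e$ with $\nabla u_n(e)\ne0$. One end of such an edge has image $y_e\in B(o,n)$. With $t_e=\min\{r_e,n\}\ge 1$, we have
$$|\nabla u_n(e)|\le2t_e/n,\qquad B(y_e,t_e)\subset2B_e\cap B(o,2n).$$
Since $p>Q=d_2(G')$, summing over these edges gives
$$\|\nabla u_n\|_p^p\lesssim\sum_e(t_e/n)^Q\lesssim n^{-Q}\sum_e\operatorname{vol}B(y_e,t_e)\le N(2)\,n^{-Q}\operatorname{vol}B(o,2n)\lesssim1.$$

### 4.2. Hyperbolic targets

The space $Y$ is unbounded because $\phi$ is proper. Put $Z=\partial Y$, and let $(\cdot|\cdot)$ be the Gromov product at $o$, extended to $Y\cup Z$. We use three standard facts; see [GH] for background.

**(H1)** There is $\delta$ such that $(a|c)\ge\min\{(a|b),(b|c)\}-\delta$ on $Y\cup Z$. A visual metric $\rho$ on $Z$ satisfies $\rho(a,b)\asymp2^{-\varepsilon(a|b)}$ for some $\varepsilon>0$.

**(H2)** After enlarging $\delta$, there is a map $\pi:Y\to Z$ with $(y|\pi y)\ge|y|-\delta$.

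Indeed, by cocompactness every point is uniformly close to a bi-infinite geodesic. It is therefore close to one of the two rays from $o$ to the ends of that geodesic. Note that if $|y_k|\to\infty$, then by (H1) and (H2), $y_k\to z$ if and only if $\pi y_k\to z$.

**(H3)** For each $p>d_2(G')$ there are a metric $\sigma$ on $Z$ quasisymmetric to $\rho$, a finite measure $\mu$ and $\beta>0$ such that every $\rho$-ball $S$ of radius $t$ satisfies
$$(\operatorname{diam}_\sigma S)^p\lesssim t^\beta\mu(S).$$

This is trivial if $Z$ is finite. Otherwise choose $(\sigma,\mu)$ Ahlfors $Q$-regular with $0<Q<p$, and let $z$ be the centre of $S$. Quasisymmetry gives $\sigma(z,a)\lesssim\sigma(z,b)$ for $a\in S$ and $b\notin S$. So $S$ contains a $\sigma$-ball of radius comparable to $\operatorname{diam}_\sigma S$, and hence $(\operatorname{diam}_\sigma S)^Q\lesssim\mu(S)$. Next, $Z$ is uniformly perfect because $\sigma$ is Ahlfors regular, and quasisymmetric maps of bounded uniformly perfect spaces are Hölder continuous [He, Chapter 11]. So $\operatorname{diam}_\sigma S\lesssim t^\alpha$ for some $\alpha>0$. Take $\beta=\alpha(p-Q)$.

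The next lemma extends to tame maps the classical fact that Lipschitz functions on the boundary have extensions of finite energy; see [BP].

**Lemma 5.** *For $p$ and $\sigma$ as in (H3), every tame map $\phi:X\to Y$ satisfies*
$$\sum_{\text{edges }xx'}\sigma\big(\pi\phi(x),\pi\phi(x')\big)^p\le C,$$
*where $C<\infty$ depends on $\phi$ only through the function $N(\cdot)$.*

*Proof.* Define the *level* of an edge $e$ to be the integer part $n$ of $\max\{|c_e|-r_e,0\}$. For $y\in B_e$, the numbers $|y|$, $|c_e|$ and $(y|c_e)$ are all at least $n$. Applying (H1) along $\pi y,\ y,\ c_e,\ \pi c_e$ gives $(\pi y|\pi c_e)\ge n-3\delta$. So, for a constant $K$,
$$\pi(B_e)\subset S_e:=B_\rho(\pi c_e,K2^{-\varepsilon n}).$$

The balls $S_e$ of a given level $n$ have bounded overlap. To see this, fix $z\in Z$, and let $w$ be the point at distance $n$ from $o$ on a ray from $o$ to $z$. If $z\in S_e$, then (H1) along $w,\ z,\ \pi c_e,\ c_e$ gives $(w|c_e)\ge n-K'$ for a constant $K'\ge0$. Thus
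$$d(w,c_e)=n+|c_e|-2(w|c_e)\le|c_e|-n+2K'\le r_e+1+2K'.$$
So $w\in\lambda B_e$ with $\lambda=2+2K'$. This happens for at most $N(\lambda)$ edges.

By (H3),
$$\sum_e(\operatorname{diam}_\sigma S_e)^p\lesssim\sum_{n\ge0}2^{-\varepsilon\beta n}\sum_{e\text{ of level }n}\mu(S_e)\le N(\lambda)\,\mu(Z)\sum_{n\ge0}2^{-\varepsilon\beta n}.\qquad∎$$

To finish, let $\gamma$ be a ray from $o$ to $\xi$. Choose $g_n\in G'$ such that $g_n\gamma(n)$ stays in a bounded set. Then $|g_no|\to\infty$. After passing to a subsequence, $g_no\to a\in Z$ and $g_n\xi\to b\in Z$. The geodesic $g_n\gamma$ joins $g_no$ to $g_n\xi$ and passes within bounded distance of $o$. So $(g_no|g_n\xi)$ is bounded, and therefore $a\ne b$. Put
$$u_n(x)=\frac{2\,\sigma\big(a,\pi(g_n\phi(x))\big)}{\sigma(a,b)}.$$

* (a) The maps $g_n\phi$ are tame with the same $N(\cdot)$, so Lemma 5 bounds $\|\nabla u_n\|_p$ uniformly.
* (b) For fixed $x$, the point $g_n\phi(x)$ is at constant distance from $g_no$, so it tends to $a$. Hence $u_n(x)\to0$.
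* (c) For fixed $n$, we have $g_n\phi(x_k)\to g_n\xi$, so $u_n(x_k)\to2\sigma(a,g_n\xi)/\sigma(a,b)$. This limit exceeds $1$ for all but finitely many $n$, which we discard.

Lemma 4 now gives Proposition 3. **This completes the proof of Theorem A.** ∎

## 5. First complement: proof of Theorem B

Take $R'=1$ and $\ell'=2$ in the definition for $f$, and let $R,\ell,N'$ be the resulting constants. Put $T=3\ell RN'$. Let $\gamma$ be a path of length at most $1$ in the target, starting at $y$. We claim that $f^{-1}(\gamma)\subset B(f^{-1}(y),T)$.

Suppose not. Since $f^{-1}(\gamma)$ is connected, it contains points $x_0,\dots,x_{N'}$ with $d(f^{-1}(y),x_k)=3\ell Rk$. The balls $B_k=B(x_k,R)$ form an $\ell$-packing. Each $B_k'$ meets $\gamma$ and has radius at least $1$. So $y$ lies in all $N'+1$ balls $2B_k'$, a contradiction.

Subdividing paths gives $d(f^{-1}(y),f^{-1}(y'))\le T(d(y,y')+1)$. By symmetry, $f$ satisfies a bound of the same form. Hence $f$ is a quasi-isometry. ∎

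## 6. Second complement: proof of Theorem C

This section uses one further result, the description of conformal dimension by combinatorial modulus. It is due to Carrasco Piaggio [Ca] and, in unpublished work, to Keith and Kleiner; see also [Mu]. Bourdon and Kleiner [BK] used such a description to relate conformal dimension to $\ell^p$-cohomology.

Let $(W,\rho)$ be a compact, doubling, uniformly perfect metric space. Fix $\lambda\ge1$, a point $w\in W$, scales $0<s<r\le\operatorname{diam}W$, and an $s$-separated set $V\subset W$. A *crossing* is a sequence of distinct points $w_0,\dots,w_k$ of $V$ with
$$\rho(w,w_0)\le\lambda r,\qquad\rho(w_0,w_k)\ge r,\qquad\rho(w_{i-1},w_i)\le\lambda s.$$
Let $\operatorname{Mod}_p$ be the infimum of $\sum_{v\in V}m(v)^p$ over the weights $m\ge0$ with $\sum_im(w_i)\ge1$ on every crossing.

**Criterion** [Ca]. *Let $p>0$. Suppose that for each $\lambda$, $\operatorname{Mod}_p\to0$ as $s/r\to0$, uniformly in $w$, $r$ and $V$. Then the Ahlfors regular conformal dimension of $W$ is at most $p$.*

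The theorem in [Ca] needs this only for one sequence of nets, and for paths joining a ball $B$ to the complement of $2B$. In fine enough nets, such paths with loops erased are crossings, with $r$ half the radius of $B$.

Now let $X$ be a Cayley graph of $G$, based at $1$, and let $\phi:X\to Y$ be the tame map given by Section 2. If $W=\partial X$ is finite, then $d_2(G)=0$ and we are done. Otherwise its visual metrics are Ahlfors regular [Co], hence doubling and uniformly perfect.

Fix $p>d_2(G')$, take $\sigma$ as in (H3), and put $F=\pi\circ\phi:X\to(Z,\sigma)$. Facts (H1) and (H2) also hold in $X$. From now on $\rho$, $\varepsilon$ and $\pi_X$ denote the corresponding objects for $X$.

A *$D$-chain* is a sequence of vertices $x_0,\dots,x_k$ with $d(x_{i-1},x_i)\le D$ and $(x_0|x_k)\le D$. Its *depth* is $\min_i|x_i|$. Constants in Steps 1 and 2 may depend on $D$, but not on the chain.

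**Step 1.** *Let $u$ have finite $q$-energy, where $1<q<\infty$. There is $C$ such that every sufficiently deep $D$-chain contains a vertex where $u\le C$.*

Put $\theta(x)=\rho(\pi_Xx_0,\pi_Xx)$. By (H1) and (H2),
$$|\theta(x)-\theta(x')|\lesssim2^{-\varepsilon(x|x')}\tag{2}$$
for all vertices $x,x'$. By the same facts, $(\pi_Xx_0|\pi_Xx_k)$ is bounded when the chain is deep enough. So $\theta(x_k)\ge c$ for a constant $c>0$.

For $0<t<c$, let $x(t)$ be the first vertex of the chain with $\theta\ge t$. Applying (2) to $x(t)$ and its predecessor gives $|\theta(x(t))-t|\lesssim2^{-\varepsilon|x(t)|}$.

Fix a geodesic from $1$ to each vertex. Let $P(v)$ be the Lebesgue measure of the set of $t$ for which the geodesic to $x(t)$ passes through $v$. For such $t$ we have $(v|x(t))=|v|\le|x(t)|$, so (2) gives $|\theta(v)-t|\lesssim2^{-\varepsilon|v|}$. Therefore
$$P(v)\lesssim2^{-\varepsilon|v|},\qquad\sum_{|v|=n}P(v)\le c.$$
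With $q'=q/(q-1)$, it follows that $\sum_vP(v)^{q'}\lesssim\sum_n2^{-\varepsilon(q'-1)n}<\infty$. By Hölder's inequality,
$$\int_0^c\big(u(x(t))-u(1)\big)\,dt\le\sum_vP(v)\max_{e\ni v}|\nabla u(e)|\lesssim\|\nabla u\|_q.$$
This proves Step 1.

**Step 2.** *There is $\kappa>0$ such that $\operatorname{diam}_\sigma F(\gamma)\ge\kappa$ for every sufficiently deep $D$-chain $\gamma$.*

Otherwise, by compactness of $Z$, there are $D$-chains $\gamma_j$ of depth tending to infinity such that the sets $F(\gamma_j)$ converge to a single point $\xi$. List the vertices of $\gamma_1,\gamma_2,\dots$ in one sequence. Since $\phi$ is proper, the $\phi$-images of this sequence tend to infinity, and hence to $\xi$.

Apply Proposition 3 with any $q>\max\{1,p\}$. It gives $u$ of finite $q$-energy with $\min_{\gamma_j}u\to\infty$. This contradicts Step 1.

**Step 3.** *The criterion holds for $W$ and $p$.*

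Fix $\lambda$; the constants below may depend on it. Let $w,r,s,V$ be given, and choose integers $0\le n\le n'$ with $2^{-\varepsilon n}\asymp r$ and $2^{-\varepsilon n'}\asymp s$. For $z\in W$, let $z[i]$ be the $i$-th vertex of a fixed ray from $1$ to $z$. By (H1),
$$(z[i]\,|\,z'[j])=\min\{i,j,(z|z')\}+O(1).\tag{3}$$

Put $g=w[n]\in G$, and define $\psi:V\to X$ by $\psi(v)=g^{-1}v[n']$. Then $|\psi(v)|\ge n'-n$. By (3), the fibres of $\psi$ have diameter $\lesssim s$. Since $W$ is doubling, they have bounded size.

Let $w_0,\dots,w_k$ be a crossing. By (3), consecutive points $\psi(w_i)$ are at bounded distance. For $a=w_0[n']$ and $b=w_k[n']$, (3) gives
$$(a|g)\ge n-O(1),\qquad(a|b)\le n+O(1).$$
Hence $(b|g)\ge(a|b)-O(1)$ by (H1). Changing the base point from $1$ to $g$,
$$\big(\psi(w_0)\,\big|\,\psi(w_k)\big)=n+(a|b)-(a|g)-(b|g)\le O(1).$$
Thus $\psi$ sends crossings to $D$-chains of depth at least $n'-n$, where $D$ depends only on $\lambda$.

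For this $D$, take $\kappa$ from Step 2 and put
$$m(x)=\kappa^{-1}\operatorname{diam}_\sigma F(B(x,D)).$$
Lemma 5 and bounded degree give $\sum_xm(x)^p<\infty$. When $s/r$ is small, Step 2 and the triangle inequality give $\sum_im(\psi(w_i))\ge1$ for every crossing. Therefore
$$\operatorname{Mod}_p\le\sum_{v\in V}m(\psi(v))^p\lesssim\sum_{|x|\ge n'-n}m(x)^p.$$
The right side tends to $0$ as $s/r\to0$, uniformly in $w$, $r$ and $V$.

The criterion gives $d_2(G)\le p$. Letting $p$ decrease to $d_2(G')$ proves Theorem C. ∎
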